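\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{observation}{Observation}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[On the growth of the Novikov complex of a smooth metric]
{On the growth of the Novikov complex of a smooth metric\\
(exponential growth with probability one)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a Morse one form on a closed $n$-manifold and $g$ a smooth
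Riemannian metric. We attach to $g$ a Gaussian family of smooth metrics
$g_\xi$, which differ from $g$ only in small flow boxes next to the zeros of
$\omega$. Suppose that at each saddle the positive eigenvalues of the Hessian
exceed $2(n-1)$ times the moduli of the negative ones. We prove Novikov's
exponential growth conjecture for almost every $g_\xi$, in a strong form: the
number of instantons, counted without signs, and the volume of the unstable
manifolds grow at most exponentially with the action $L$. In particular the
invariant $\rho$ of Burghelea and Haller is finite. Nothing is assumed about
$g$ away from the zeros, so every metric acquires these properties after a
change in an arbitrarily small neighborhood of the zeros. For arbitrary
Hessians we obtain the almost sure bound $\exp(O(L^\alpha))$ for some
$\alpha$. Both results come from an estimate, valid for all trajectories at
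once, of the time spent near the saddles.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $M$ be a closed manifold of dimension $n\ge2$, let $\omega$ be a closed
one form with non-degenerate zeros, and let $g$ be a Riemannian metric, all
of class $C^\infty$. The \emph{action} of a piece of trajectory of
$-\grad_g\omega$ is the integral of $-\omega$ along it. We call $(\omega,g)$
\emph{Morse--Smale} if the unstable manifolds $W^-_x$ and the stable manifolds
$W^+_y$ of the zeros are transversal. An \emph{instanton} is a trajectory from
$x$ to $y$ with $\ind(x)=\ind(y)+1$. Counting with signs the instantons in a
class $\hat\gamma$ of paths from $x$ to $y$ gives Novikov's incidence number
$I(x,y,\hat\gamma)$. The differential of the Novikov complex has as entries
the formal series
\begin{equation}\label{series}
\sum_{\hat\gamma}I(x,y,\hat\gamma)\,e^{s[\omega](\hat\gamma)}.
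\end{equation}

The following quantities have been conjectured to grow at most exponentially
with the action, at least for generic data:
\begin{enumerate}
\item the incidence numbers, so that \eqref{series} converges in a half plane
(Novikov \cite{N93});
\item the number of instantons counted without signs (Arnold's version
\cite{A90}, cf.\ \cite{Pa96b});
\item the volume of the unstable manifolds (Burghelea and Haller
\cite{BH01,BH04}).
\end{enumerate}
The third statement means that the invariant $\rho(\omega,g)$ of \cite{BH01}
is finite. This is the hypothesis under which that paper derives the Novikov
complex from spectral geometry.

Pajitnov \cite{Pa96a,Pa96b} proved (1), and even rationality, for a
$C^0$-open and dense set of transversal gradients, and (2) for a $C^0$-dense
set. Building on this, Burghelea and Haller \cite{BH08} proved (3) for a
$C^0$-dense set. These results rest on rearranging the flow by a perturbation
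which is small only in $C^0$. Arnold \cite{A90} showed by averaging that the
iterates of a submanifold under a diffeomorphism meet almost every other
submanifold of complementary dimension in at most exponentially many points.
Two things prevent the use of his argument here. A trajectory can stay near a
zero for a very long time at almost no cost in action, so the derivative of
the flow is not controlled by the action. Also, one cannot move a stable
manifold without changing every trajectory which has passed near it before.

The first purpose of this paper is to prove (1), (2) and (3) \emph{with
probability one}, for small smooth perturbations of any metric which
satisfies an open condition on the eigenvalues of the Hessians at the zeros
(Theorem~\ref{T1}). We call such pairs $(\omega,g)$ dissipative. The condition
involves only the values of $g$ at finitely many points, and for every
$\omega$ it can be met. The manifold, the form and the dynamics away from the
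zeros are arbitrary. Consequently every metric can be given exponential growth
by changing it near the zeros alone (Corollary~\ref{C1}).

The second purpose is an almost sure bound for all pairs. It has the form
$\exp(O(L^\alpha))$, where $L$ is the action (Theorem~\ref{T2}). The
normalization used in \cite{BH01} gives all eigenvalues at a zero the same
modulus, and this is not dissipative. For those pairs we prove only
Theorem~\ref{T2}, and we do not settle whether $\alpha=1$ is possible.

Both theorems are deduced from Theorem~\ref{T3}. It says that almost surely,
on \emph{every} trajectory, the time spent near the saddles is bounded by a
linear, resp.\ polynomial, function of the action, once at most $n-1$ visits
are left out.

Several ideas are borrowed. The form of the probabilistic statement, and the
use of Newton polynomials and products of distances to perturb a recurrent
trajectory, come from the work of Kaloshin and Hunt on periodic points
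\cite{KH01}, cf.\ also \cite{GY98}. The count in Lemma~\ref{Lchain} follows the
covering argument of Douady and Oesterl\'e \cite{DO80}. The linear case of
Theorem~\ref{T3} is analogous to the lemma of Denker, Przytycki and Urba\'nski
on returns to the critical points of a rational map \cite{DPU96}. The
averaging in section~5 goes back to Arnold.

The results are stated in section~1 and proved in sections~2--5.

\section{The results}

\subsection{Growth and dissipative pairs}
For a zero $x$ let $h^x:W^-_x\to(-\infty,0]$ be the primitive of $\omega$
which vanishes at $x$, and let $V_x(L)$ be the volume of $\{h^x\ge-L\}$ in the
induced metric. Let $N_{x,y}(L)$ be the number of instantons from $x$ to $y$
of action at most $L$. Put
\[
G_g(L):=1+\sum_xV_x(L)+\sum_{x,y}N_{x,y}(L).
\]
As in \cite{BH01}, $\rho(\omega,g)$ is the infimum of the $s>0$ such that
$\int_{W^-_x}e^{sh^x}\vol<\infty$ for all $x$.

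\begin{observation}\label{O1}
Let $(\omega,g)$ be Morse--Smale with $\limsup L^{-1}\log G_g(L)\le K$. Then
$\rho(\omega,g)\le K$, and \eqref{series} converges absolutely for
$\operatorname{Re}s>K$. Thus the differential of the Novikov complex has its
entries in the ring $\Lambda'_{[\omega],K}$ of \cite{BH01}.
\end{observation}

A \emph{saddle} is a zero $y$ with $0<\ind(y)<n$. We assume that there is
one, since otherwise $G_g$ is bounded. Among the eigenvalues of the Hessian of
$\omega$ at $y$ with respect to $g$, let $a^+(y)$ be the smallest positive
one, and let $a^-(y)$ be the largest modulus of a negative one.

\begin{definition}[Dissipative pairs]
The pair $(\omega,g)$ is \emph{dissipative} if $a^+(y)>2(n-1)\,a^-(y)$ for
every saddle $y$.
\end{definition}

For example, if $\omega=d(-|u|^2+|v|^2)$ in Morse coordinates at $y$, the
inequality holds for $g=2n\,du^2+dv^2$.

\subsection{The random metric}
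Choose a smooth function $\phi>0$ with $\phi(y)=1/a^-(y)$ at the saddles. Time
will always refer to the field $X:=-\phi\grad_g\omega$, whose flow is denoted
by $\Phi_t$, or to its perturbations. In a suitable basis the linear part of
$X$ at a saddle $y$ is $\diag(A_y,-B_y)$, with $A_y$ and $B_y$ positive
diagonal matrices and $\|A_y\|=1$. Let $\nu$ be the smallest eigenvalue of the
$B_y$, and let $2c$ be the smallest eigenvalue of all the $A_y$ and $B_y$. Fix
$a>1$ and $b\in[\nu/2,\nu)$, depending only on $n$ and $\nu$, such that
\begin{equation}\label{ab}
b>2(n-1)a\qquad\text{if $(\omega,g)$ is dissipative.}
\end{equation}
Fix also $0<\epsilon<\min\{a-1,\ \nu-b,\ c/(2n)\}$.

Let $y$ be a saddle of index $k$. Straightening its local invariant manifolds
and dilating, we obtain smooth coordinates $(u,v)\in\R^k\times\R^{n-k}$ on a
neighborhood of a box $Q_y=\{|u|\le1,\ |v|\le1\}$, such that $X$ is tangent to
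$\{u=0\}$ and to $\{v=0\}$, and
\begin{equation}\label{box}
\|DX-\diag(A_y,-B_y)\|\le\epsilon\qquad\text{on }Q_y.
\end{equation}
Trajectories enter $Q_y$ through $\Sigma^+_y:=Q_y\cap\{|v|=1\}$ and leave it
through $\Sigma^-_y:=Q_y\cap\{|u|=1\}$. For small $\delta>0$ the map
$(z,t)\mapsto\Phi_t(z)$ identifies $\Sigma^+_y\times[-\delta,0]$ with a flow
box $F_y$, which meets $Q_y$ in $\Sigma^+_y$. We take the sets $Q_y\cup F_y$
pairwise disjoint. They can be placed in any given neighborhood of the
saddles.

For each saddle consider the random power series
\[
\xi_y(u):=\sum_{\beta\in\mathbb N_0^k}\xi_{y,\beta}\,u^\beta,
\]
where all the $\xi_{y,\beta}\in\R^k$ are independent standard Gaussian vectors.
Almost surely it converges for $|u|<1$. Let $\PP$ be the law of
$\xi=(\xi_y)$. Choose a smooth function $\chi(u)$, equal to $1$ for
$|u|\le\frac18$ and to $0$ for $|u|\ge\frac14$, and put
\[
\kappa_y(u):=u+\chi(u)\xi_y(u).
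\]
Let $\Omega$ be the set of $\xi$ for which all the maps $\chi\xi_y$ and their
differentials have supremum norm less than a small constant
$\epsilon_0\le\frac1{100}$. For $\xi\in\Omega$ the map $\kappa_y$ is a
diffeomorphism, and $\kappa_y$ and $\kappa_y^{-1}$ are $2$-Lipschitz.

Choose a smooth $\psi:[-\delta,0]\to[0,1]$, equal to $0$ near $-\delta$ and to
$1$ near $0$. For $\xi\in\Omega$ let $X_\xi$ be equal to $X$ outside the $F_y$,
and on $F_y$ let it be the image of $X=\partial_t$ under the diffeomorphism
\[
(u,v,t)\mapsto\bigl(u+\psi(t)\chi(u)\xi_y(u),\,v,\,t\bigr).
\]
This is a smooth vector field, and $X_\xi-X=O(\epsilon_0)$ in $C^1$. Put
$Z:=\grad_g\omega$ and $Y:=(X-X_\xi)/\phi$, and change the dual metric $g^*$ on
the $F_y$ to
\[
g_\xi^*:=g^*+\frac{Y\otimes Z+Z\otimes Y}{\omega(Z)}
-\frac{\omega(Y)}{\omega(Z)^2}\,Z\otimes Z.
\]
We take $\epsilon_0$ so small that this defines a metric with
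$\frac12g\le g_\xi\le2g$. Contraction with $\omega$ shows that
$X_\xi=-\phi\grad_{g_\xi}\omega$.

The maps $\chi\xi_y$ lie in any given $C^\infty$-neighborhood of $0$ with
positive probability. Indeed, a distant tail of the series is small with
probability close to one, and it is independent of the finitely many other
coefficients. In particular $\PP(\Omega)>0$.

\begin{definition}[The random metric]
The \emph{random perturbation} of $g$ is the family $g_\xi$, $\xi\in\Omega$,
with the probability measure $\mu:=\PP(\,\cdot\mid\Omega)$.
\end{definition}

\begin{observation}\label{O2}
The metric $g_\xi$ is smooth and agrees with $g$ outside the flow boxes. It
lies in any given $C^\infty$-neighborhood of $g$ with positive probability.
The difference $g_\xi-g$ depends only on the data near the saddles.
\end{observation}

``Almost every'' always refers to this family, and the results hold for all
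choices made in its construction. We do not claim prevalence with respect to
translations in the linear space of symmetric tensors. The letter $C$ denotes
positive constants which depend only on $(M,\omega,g)$ and on these choices.

\subsection{Exponential growth}

\begin{proposition}\label{P1}
For almost every $\xi$ the pair $(\omega,g_\xi)$ is Morse--Smale.
\end{proposition}

\begin{theorem}\label{T1}
Suppose $(\omega,g)$ is dissipative. There is a measurable function $K$ on
$\Omega$, with $\mu(K>s)\le Ce^{-s/C}$ for all $s>0$, such that for almost
every $\xi$
\[
\limsup_{L\to\infty}\frac1L\log G_{g_\xi}(L)\le K(\xi)<\infty.
\]
In particular $\rho(\omega,g_\xi)\le K(\xi)$, and the series \eqref{series} of
$(\omega,g_\xi)$ converge absolutely for $\operatorname{Re}s>K(\xi)$.
\end{theorem}

Any metric can be made dissipative by a change near the saddles. So
Observation~\ref{O2} gives the following.

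\begin{corollary}\label{C1}
Let $g$ be any smooth metric and $U$ any neighborhood of the saddles of
$\omega$. There is a smooth metric $g'$, equal to $g$ outside $U$, such that
$(\omega,g')$ is Morse--Smale and $G_{g'}$ grows at most exponentially. If
$(\omega,g)$ is dissipative, $g'$ can be taken arbitrarily $C^\infty$-close to
$g$ and equal to $g$ near the zeros.
\end{corollary}

\begin{theorem}\label{T2}
Let $(\omega,g)$ be arbitrary. There is $\alpha\ge1$, depending only on $n$ and
on the ratios of the eigenvalues of the Hessian at each saddle, such that
$\log G_{g_\xi}(L)=O(L^\alpha)$ for almost every $\xi$.
\end{theorem}

\begin{remark}
If $(\omega,g)$ is a Morse pair in the sense of \cite{BH01}, then so is
$(\omega,g_\xi)$, and $\alpha$ depends only on $n$. The forms $\omega$ and
$-\omega$ have the same instantons. Hence Theorem~\ref{T1}, applied to the
family built from $-\omega$, also gives statements (1) and (2) of the
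introduction when $(-\omega,g)$ is dissipative.
\end{remark}

\subsection{Time and action}

\begin{definition}[Passages and strings]
Consider a non-constant trajectory of $X_\xi$. A \emph{passage} $\pi$ through
the saddle $y$ is a maximal time interval which the trajectory spends in $Q_y$
and during which $|u|<\frac12$ at some moment. Its duration is
$|\pi|\in(0,\infty]$, and $\ind(\pi):=\ind(y)$. A \emph{string} is a finite
sequence of consecutive passages of one trajectory. Its \emph{transit time} is
the total length of the gaps between these passages.
\end{definition}

Around the sinks and sources fix small coordinate balls, disjoint from the
sets $Q_y\cup F_y$, on which $DX$ is negative, resp.\ positive, definite.

\begin{observation}\label{O3}
Outside its passages and these balls a trajectory keeps a fixed distance from
the zeros. So a piece of action $L$ spends time at most $CL$ there. A gap
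between two passages avoids the balls. Hence a string has transit time at most
$C$ times its action. Each gap has length at least some $\ell_0>0$, which does
not depend on $\xi\in\Omega$.
\end{observation}

The probabilistic core of the paper is the next statement.

\begin{proposition}\label{P2}
There are constants $D\ge1$, $\eta\in(0,1)$ and a measurable function
$m_0:\Omega\to\{1,2,\dots,\infty\}$, with $\mu(m_0>m)\le Ce^{-m/C}$, such that
the following holds for all trajectories of $X_\xi$.
\begin{enumerate}
\item Let $\pi_0,\dots,\pi_N$, $N\ge1$, be a string with transit time $E$ and
$\ind(\pi_0)\le\ind(\pi_N)$. Then
\[
\min\{|\pi_0|,|\pi_N|\}\le D\Bigl(\sum_{0<i<N}|\pi_i|+E/\eta+m_0\Bigr).
\]
\item Suppose $(\omega,g)$ is dissipative. Let $\pi$ be a passage which begins
at a finite time $\sigma$, and let $m$ be an integer with
$m_0\le m\le|\pi|/D$. Then during $[\sigma-m,\sigma]$ the trajectory spends
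time at least $\eta m$ outside the passages of index $\le\ind(\pi)$.
\end{enumerate}
The constant $D$ depends only on $n,a,b,c$.
\end{proposition}

\begin{theorem}\label{T3}
There is $\alpha\ge1$, depending only on $n,a,b,c$, with the following
property whenever $m_0(\xi)<\infty$. In every string of $X_\xi$ with transit
time $E$ one can mark some passages, whose indices strictly decrease along the
string, so that the unmarked passages have total duration at most
\[
C\,m_0(\xi)\,(E+1)^\alpha.
\]
If $(\omega,g)$ is dissipative, this holds with $\alpha=1$.
\end{theorem}

At most $n-1$ passages are marked. Running many times around a closed
trajectory and using Observation~\ref{O3}, we obtain the following.

\begin{corollary}
If $(\omega,g)$ is dissipative, then for almost every $\xi$ the period of each
closed trajectory of $X_\xi$ is at most $Cm_0(\xi)$ times its action.
\end{corollary}

\section{Local estimates and the proof of Proposition~\ref{P1}}

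\subsection{The flow in a box}
By \eqref{box} and the invariance of the coordinate planes, the flow in $Q_y$
satisfies
\[
\dot u=A(z)u,\qquad\dot v=-B(z)v,
\]
where $A(z)$ and $B(z)$ are smooth and $\epsilon$-close to $A_y$ and $B_y$. So
$\log|u|$ increases at a rate between $c$ and $a$, and $\log|v|$ decreases at a
rate at least $b\ge c$. For $z=(u,v)\in\Sigma^+_y$ let $\tau(z)\in[0,\infty]$
be the time at which its orbit leaves $Q_y$. Then
\begin{equation}\label{depth}
e^{-a\tau(z)}\le|u|\le e^{-c\tau(z)}.
\end{equation}
Moreover an orbit which has stayed in $Q_y$ for time $t$ has
\begin{equation}\label{contr}
|v|\le e^{-bt}.
\end{equation}

\begin{lemma}\label{Ltwo}
Let $z,\tilde z\in\Sigma^+_y$ satisfy $|z-\tilde z|\le r$ and
$\tau(z),\tau(\tilde z)\in[t,t+1]$, where $t\ge0$. Then their exit points
differ by at most $Ce^{at}r$ in $u$ and by at most $Ce^{(a-b)t}r$ in $v$.
\end{lemma}

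\begin{proof}
Let $T=\tau(z)\le\tilde T=\tau(\tilde z)$. The box is convex, so \eqref{box}
gives $|z(\sigma)-\tilde z(\sigma)|\le e^{a\sigma}r$ for $\sigma\le T$. From
\[
(v-\tilde v)^{\textstyle\cdot}=-B(z)(v-\tilde v)-\bigl(B(z)-B(\tilde z)\bigr)\tilde v
\]
and \eqref{contr} we get
\[
|v(T)-\tilde v(T)|\le e^{-bT}r+C\int_0^Te^{-b(T-\sigma)}e^{a\sigma}r\,e^{-b\sigma}\,d\sigma
\le Ce^{(a-b)T}r.
\]
On $[T,\tilde T]$ we have $|\tilde u|\ge e^{-a}$, so $|\tilde u|$ grows with
speed at least $ce^{-a}$. Since $1-|\tilde u(T)|\le e^{aT}r$, it follows that
$\tilde T-T\le Ce^{aT}r$. On this interval $\tilde u$ has speed at most $C$,
and $\tilde v$ has speed at most $Ce^{-bT}$. This gives both estimates.
\end{proof}

Put $\gamma_y:=\tr A_y-c>0$.

\begin{lemma}\label{Lvol}
\begin{enumerate}
\item Let $z\in\Sigma^+_y$ and $0\le t\le\tau(z)$. On any subspace of $T_zM$
containing $X(z)$, the map $D\Phi_t$ multiplies volume by at most
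$Ce^{\gamma_yt}$.
\item For $|v|=1$ one has $\int_{|u|\le1}e^{\gamma_y\tau(u,v)}\,du\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\ind(y)$. For $j\ne k$ the sum of the $j$ largest eigenvalues of
$\diag(A_y,-B_y)$ is at most $\tr A_y-2c$. So $j$-volumes grow at a rate at
most $\tr A_y-2c+n\epsilon\le\gamma_y$. This proves (1) for subspaces of
dimension different from $k$. In dimension $k$, apply it with $j=k-1$ to the
orthogonal complement of $X(z)$ in the subspace, and use
$|D\Phi_tX(z)|=|X(\Phi_tz)|\le C|X(z)|$.

For (2), let $(\Delta u,\Delta v)$ be the difference of two solutions in $Q_y$,
or a solution of the variational equation. By \eqref{box} the quantity
$|\Delta u|^2-|\Delta v|^2$ is non-decreasing. Fix $v$ and $t$. It follows that
$u\mapsto u(t)$ is injective on $\{u\mid\tau(u,v)>t\}$. It also follows that
the Jacobi matrix $J$ of this map satisfies $\dot J=A'J$ with
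$\|A'-A_y\|\le2\epsilon$. Hence $\det J\ge e^{(\tr A_y-2n\epsilon)t}$. The image
lies in the unit ball, so $\{u\mid\tau(u,v)>t\}$ has measure at most
$Ce^{-(\tr A_y-2n\epsilon)t}$. Since $2n\epsilon<c$, this proves (2).
\end{proof}

\subsection{Newton polynomials}
Suppose a passage through $y$ begins at the point $(u',v)\in\Sigma^+_y$. We
call $(u,v)$, where $\kappa_y(u)=u'$, its \emph{arrival point}. Note that
$|u|<\frac12$.

\begin{observation}\label{O4}
Let $w$ be the exit point of a passage. The arrival point of the next passage
is the first point at which the \emph{unperturbed} orbit $\Phi_t(w)$, $t>0$,
meets one of the sets $\Sigma^+_y\cap\{|u|<\frac12\}$. The time of this meeting
is the length of the gap. So from then on the trajectory depends on $\xi$ only
through the values $\xi_y(u)$ at its arrival points.
\end{observation}

Let $y_1,y_2,\dots$ be saddles, and let $u_i\in\R^{\ind(y_i)}$ satisfy
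$|u_i|\le\frac12$. Let $\mathcal A_i$ be the $\sigma$-algebra generated by
$\xi_{y_1}(u_1),\dots,\xi_{y_i}(u_i)$. We allow $(y_i,u_i)$ to be random,
provided it is $\mathcal A_{i-1}$-measurable. Put
\[
\Pi_i:=\prod_{j<i,\ y_j=y_i}\frac{|u_i-u_j|}{n}.
\]

\begin{lemma}\label{Lgauss}
Where $\Pi_i>0$, the law of $\xi_{y_i}(u_i)$ under $\PP$, conditioned on
$\mathcal A_{i-1}$, has a density bounded by $\Pi_i^{-\ind(y_i)}$.
\end{lemma}

\begin{proof}
Each point is determined by the previous observations. So, by induction on
$i$, the conditional law of $\xi$ is the Gaussian law conditioned on the
observed linear equations, with the points regarded as fixed. Put
$\mathbf m(u):=(u^\beta)_\beta\in\ell^2$. The components of $\xi_{y_i}(u_i)$
are then conditionally independent and Gaussian. Their standard deviation $d$
is the distance from $\mathbf m(u_i)$ to the span of the $\mathbf m(u_j)$ with
$j<i$ and $y_j=y_i$. The polynomial
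\begin{equation}\label{newton}
P(u):=\prod_{j<i,\ y_j=y_i}\frac1n\Bigl\langle u-u_j,\frac{u_i-u_j}{|u_i-u_j|}\Bigr\rangle
\end{equation}
vanishes at these $u_j$, and $P(u_i)=\Pi_i$. The coefficients of each factor
have $\ell^1$-norm at most $(\sqrt{n-1}+\frac12)/n\le1$. So the coefficient
vector of $P$ has $\ell^2$-norm at most $1$. Pairing it with $\mathbf m(u_i)$
gives $d\ge\Pi_i$.
\end{proof}

For a saddle $x$ write $S^-_x:=\Sigma^-_x\cap\{v=0\}$ and
$S^+_x:=\Sigma^+_x\cap\{u=0\}$. Let $\Phi^\xi_t$ be the flow of $X_\xi$.

\begin{proof}[Proof of Proposition~\ref{P1}]
Only trajectories from a saddle $x$ to a saddle $y$, possibly equal, need to
be considered. Fix $T>0$, and fix all coefficients $\xi_{y',\beta}$ with
$|\beta|>T/\ell_0$. The remaining ones form a finite dimensional parameter
$p$, ranging over the open set where $\xi\in\Omega$. We claim that the smooth
map
\[
(p,\theta,t)\mapsto\Phi^\xi_t(\theta),\qquad\theta\in S^-_x,\quad0<t<T,
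\]
is transversal to $S^+_y$.

At a point of the preimage, the trajectory of $\theta$ begins its $i$-th
passage after leaving $Q_x$, where $i\le T/\ell_0$. Its arrival point
$(u_i,v_i)$ has $\kappa_y(u_i)=0$, so $\chi(u_i)=1$. The earlier arrival points
at $y$ have $\kappa_y(u_j)\ne0$, so $u_j\ne u_i$. Add $\zeta P$ to $\xi_y$,
with $P$ from \eqref{newton} and $\zeta\in\R^{\ind(y)}$ small. By
Observation~\ref{O4} this changes the trajectory only in its last flow box,
and the end point becomes $(\Pi_i\zeta,v_i)$. Together with the variation of
$t$ this proves the claim.

By the parametric transversality theorem, for almost every $p$ the map
$(\theta,t)\mapsto\Phi^\xi_t(\theta)$ is transversal to $S^+_y\subset W^+_y$.
Apply Fubini's theorem, and let $T$ run through the positive integers.
\end{proof}

\section{The proof of Proposition~\ref{P2}}

A long passage of index $k$ imposes $k$ conditions on its arrival point. If
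the trajectory has recently spent nearly all its time in passages of index at
most $k$, it lies very close to a set of dimension about $k-1$. The next lemma
compares this gain of one dimension with the cost $\Pi_i$ of moving the last
arrival point alone.

\subsection{The probability of an itinerary}
An \emph{itinerary} $\iota$ consists of saddles $y_0,\dots,y_N$ with $N\ge1$,
integers $t_1,\dots,t_{N-1}\ge0$, and integers $\ell_1,\dots,\ell_N\ge1$. We
write
\[
k_i:=\ind(y_i),\qquad t:=\sum_{0<i<N}t_i,\qquad\ell:=\sum_{i=1}^N\ell_i\ge N.
\]
A string $\pi_0,\dots,\pi_N$ \emph{follows} $\iota$ if each $\pi_i$ is a passage
through $y_i$, if $\lfloor|\pi_i|\rfloor=t_i$ for $0<i<N$, and if the gap before
$\pi_i$ has length in $(\ell_i-1,\ell_i]$. Put $c_1:=e^{-a}/100$.

\begin{lemma}\label{Lchain}
There is a constant $C_0$ with the following property. Let $\iota$ be an
itinerary, let $0<r\le\lambda\le1$, and suppose
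\[
r_i:=r\,e^{(a-b)(t_1+\dots+t_i)}\le c_1e^{-at}\qquad\text{for }0\le i<N.
\]
Consider the $\xi\in\Omega$ for which some string follows $\iota$, with $\pi_0$
ending at a point where $|v|\le\lambda$, and $\pi_N$ beginning at a point where
$|u|\le r_{N-1}$. These $\xi$ lie in a Borel set of $\PP$-measure at most
\begin{equation}\label{chain}
e^{C_0\ell}\,\lambda^{1-k_0}\Bigl(\frac\lambda r\Bigr)^{n-1}
\exp\Bigl(b\sum_{0<i<N}(k_i-1)t_i\Bigr)\,\bigl(r\,e^{(2a-b)t}\bigr)^{k_N}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le i<N$ fix maximal $r_i$-separated subsets of $\Sigma^-_{y_i}$ and of
$\Sigma^+_{y_{i+1}}\cap\{|u|\le\frac12\}$. A \emph{chain} is a sequence
$w_0,z_1,w_1,\dots,w_{N-1},z_N$, where $w_i$ belongs to the first of these sets
and $z_{i+1}=(u_{i+1},v_{i+1})$ to the second. Consider the following
conditions.
\begin{enumerate}
\item[(a)] The point $w_0$ has $|v|\le2\lambda$.
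\item[(b)] For $1\le i\le N$, some $X$-orbit of duration at most $\ell_i$ leads
from a point of $\Sigma^-_{y_{i-1}}$ within $r_{i-1}$ of $w_{i-1}$ to a point of
$\Sigma^+_{y_i}$ within $r_{i-1}$ of $z_i$.
\item[(c)] For $0<i<N$, some $z\in\Sigma^+_{y_i}$ within $2r_{i-1}$ of
$(\kappa_{y_i}(u_i),v_i)$ has $\tau(z)\in[t_i,t_i+1]$ and exits within $r_i$
of $w_i$.
\item[(d)] $|u_N|\le\frac18$, and $|u_N-u_i|\ge c_1e^{-at_i}$ whenever $0<i<N$
and $y_i=y_N$.
\item[(e)] $|\kappa_{y_N}(u_N)|\le3r_{N-1}$.
\end{enumerate}

\emph{Step 1. A string as in the statement gives a chain with} (a)--(e).
Take for $w_i$ and $z_i$ the points nearest to the exit point and to the
arrival point of $\pi_i$. Then (a) is clear, and (b) is Observation~\ref{O4}.
Conditions (c) and (e) hold because $\kappa_y$ is $2$-Lipschitz. By (e),
$|u_N|\le3c_1+\epsilon_0\le\frac18$. For $0<i<N$, \eqref{depth} gives
\[
|\kappa_{y_i}(u_i)|\ge e^{-a(t_i+1)}-2r_{i-1}\ge98c_1e^{-at_i},
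\]
whereas $|\kappa_{y_N}(u_N)|\le3c_1e^{-at_i}$. This proves (d).

\emph{Step 2. For each $\xi$, in $\Omega$ or not, the number of chains with}
(a)--(c) \emph{is at most}
\begin{equation}\label{count}
e^{C\ell}\lambda^{1-k_0}(\lambda/r)^{n-1}\exp\Bigl(b\sum_{0<i<N}(k_i-1)t_i\Bigr).
\end{equation}
The set $\Sigma^-_{y_i}$ is the product of a $(k_i-1)$-sphere and an
$(n-k_i)$-disc. So the number of choices for $w_0$ is at most
$Cr^{1-k_0}(\lambda/r)^{n-k_0}=C\lambda^{1-k_0}(\lambda/r)^{n-1}$.

Let $w_{i-1}$ be given. Divide $[0,\ell_i]$ into at most $C\ell_i$ intervals of
length at most $\delta$. Take two orbits as in (b) whose durations lie in the
same interval. When the first one ends, both are in $F_{y_i}$, at distance at
most $e^{C\ell_i}r_{i-1}$. The projection $F_{y_i}\to\Sigma^+_{y_i}$ is
Lipschitz, so their end points satisfy a bound of the same form. Hence there
are at most $e^{C\ell_i}$ choices for $z_i$.

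Let $z_i$ be given, $0<i<N$. By Lemma~\ref{Ltwo}, two points $w_i$ allowed by
(c) differ by at most $Ce^{bt_i}r_i$ in $u$ and by at most $Cr_i$ in $v$. Hence
there are at most $Ce^{b(k_i-1)t_i}$ choices for $w_i$. Multiplying these
bounds gives \eqref{count}.

\emph{Step 3.} Conditions (a), (b) and (d) do not involve $\xi$. Fix a chain
which satisfies them. For this chain (c) is an event in $\mathcal A_{N-1}$. By
(d) we have $\chi(u_N)=1$ and $\Pi_N\ge(c_1/n)^Ne^{-at}$. So Lemma~\ref{Lgauss}
gives
\[
\PP\bigl(\text{(c) and (e)}\bigr)\le e^{C\ell}\bigl(r_{N-1}e^{at}\bigr)^{k_N}\,\PP\bigl(\text{(c)}\bigr).
\]
The sum of $\PP(\text{(c)})$ over these chains is at most the expected number
of chains with (a)--(c), hence at most \eqref{count}. Since
$r_{N-1}e^{at}=re^{(2a-b)t}$, the probability that some chain satisfies
(a)--(e) is at most \eqref{chain}.
\end{proof}

\subsection{Summation over the itineraries}
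Put
\[
H:=5+n(b+2a),\qquad D:=(H+b)/c.
\]
Let $\vartheta:=\min\{1,\frac13(b-2(n-1)a)\}$ in the dissipative case, cf.\
\eqref{ab}, and $\vartheta:=1$ otherwise. For $\eta>0$ put
$\eta':=\eta(1+1/\ell_0)$. For an integer $m\ge1$ let $\mathcal I_m$ be the set
of itineraries with $t\le m$ and $\ell\le\eta'm$. A string whose inner passages
last at most $m$ in total, and whose transit time is at most $\eta m$, follows
an element of $\mathcal I_m$.

With $j:=\lfloor\eta'm\rfloor$, the set $\mathcal I_m$ is empty if $j=0$, and
otherwise has at most $C^j\binom{m+j}j\le(Ce(m+j)/j)^j$ elements. So we can fix
$\eta$ so small that
\begin{equation}\label{entropy}
\sum_{\iota\in\mathcal I_m}e^{C_0\ell}\le e^{\vartheta m}\quad\text{for all }m\ge1,
\qquad\text{and}\qquad b(n+1)\eta'\le\vartheta.
\end{equation}
By \eqref{depth} and \eqref{contr}, a passage of duration at least $Dm$ has
\begin{equation}\label{deep}
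|u|\le e^{-(H+b)m}\text{ at its beginning},\qquad|v|\le e^{-(H+b)m}\text{ at its end},
\end{equation}
whenever these points exist.

\begin{proof}[Proof of Proposition~\ref{P2}]
Let $Z_m$ be the set of $\xi\in\Omega$ for which some string follows an element
of $\mathcal I_m$ and has $k_0\le k_N$ and $|\pi_0|,|\pi_N|\ge Dm$. Apply
Lemma~\ref{Lchain} with $\lambda=r=e^{-Hm}$. We have
\[
e^{-(H+b)m}\le r_i\le e^{(a-H)m}\le c_1e^{-am},
\]
so by \eqref{deep} the lemma covers all such strings. The bound \eqref{chain}
is at most
\[
e^{C_0\ell}\,r^{1-k_0+k_N}e^{n(b+2a)m}\le e^{C_0\ell}e^{-5m}.
\]
By \eqref{entropy}, $Z_m$ lies in a Borel set of $\PP$-measure at most $e^{-4m}$.

Now let $(\omega,g)$ be dissipative. Let $Z'_m$ be the set of $\xi\in\Omega$
for which there is a passage $\pi$, of some index $k$, which begins at a time
$\sigma$, has $|\pi|\ge Dm$, and is such that less than $\eta m$ of the window
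$[\sigma-m,\sigma]$ is spent outside the passages of index $\le k$.

Let $\pi_0,\dots,\pi_N=\pi$ be the passages which meet the window. They follow
some $\iota\in\mathcal I_m$. Let $t_0$ be the integer part of the time which
$\pi_0$ spends in the window. Then $t_0+t\le m$ and $N\le\eta m/\ell_0$. For
$0\le i<N$, the $t_i$ with $k_i\le k$ add up to at least
$(1-\eta)m-N\ge(1-\eta')m$, and the others to at most $\eta m$. Therefore
\begin{equation}\label{gain}
\sum_{0\le i<N}(k_i-1-k)t_i\le-m+(n+1)\eta'm.
\end{equation}
Apply Lemma~\ref{Lchain} with $\lambda=e^{-bt_0}$ and $r=c_1e^{-am}\lambda$.
Since $b>a$,
\[
e^{-(H+b)m}\le c_1e^{-(a+b)m}\le r_i\le c_1e^{-am}.
\]
So the lemma covers our string, by \eqref{contr} and \eqref{deep}. Using
$k\le n-1$, \eqref{gain} and \eqref{entropy}, we bound \eqref{chain} by
\[
Ce^{C_0\ell}\exp\Bigl((n-1+k)am+b\sum_{0\le i<N}(k_i-1-k)t_i\Bigr)
\le Ce^{C_0\ell}e^{-2\vartheta m}.
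\]
Sum over the pairs $(\iota,t_0)$ which can occur. This shows that $Z'_m$ lies
in a Borel set of $\PP$-measure at most $C(m+1)e^{-\vartheta m}$.

Let $m_0(\xi)$ be the least positive integer such that $\xi$ lies in none of
these Borel sets for $m\ge m_0(\xi)$, and $\infty$ if there is no such integer.
Since $\mu\le\PP/\PP(\Omega)$, we get $\mu(m_0>m)\le Ce^{-m/C}$. Statement (2)
says that $\xi\notin Z'_m$ for $m\ge m_0$. Statement (1) follows from
$\xi\notin Z_m$ for
\[
m=\max\Bigl\{m_0,\ \Bigl\lceil\sum_{0<i<N}|\pi_i|+E/\eta\Bigr\rceil\Bigr\}.\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{T3}}

In this section $\xi$ is fixed, with $m_0=m_0(\xi)<\infty$.

\subsection{Long passages}

\begin{lemma}\label{Lthr}
Suppose a string has transit time $E$, and that after removing at most $p$
passages the others have total duration at most $R$. Then its passages of
duration greater than
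\[
\bigl(D(p+1)\bigr)^{p+1}(R+E/\eta+m_0)
\]
have strictly decreasing indices.
\end{lemma}

\begin{proof}
Put $H_j:=(D(p+1))^j(R+E/\eta+m_0)$. At most $p$ passages are longer than
$H_0$. So for some $0\le j\le p$ no duration lies in $(H_j,H_{j+1}]$. Take two
passages which are consecutive among those longer than $H_{j+1}$. The passages
between them last at most $R+pH_j$ in total, and
\[
D(R+pH_j+E/\eta+m_0)\le H_{j+1}.
\]
By Proposition~\ref{P2}(1) the second one has smaller index than the first.
\end{proof}

If we mark the passages singled out by this lemma, the others last at most
$C(R+E+m_0)$ in total, with $C$ depending also on $p$. So it suffices to prove
the following.
\begin{quote}
$(*)$ From any string with transit time $E$ one can remove at most $2^n$
passages, so that the others have total duration at most $Cm_0(E+1)^\alpha$.
\end{quote}

\subsection{The dissipative case}
We prove $(*)$ with $\alpha=1$. Remove the first and the last passage, so that
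the others are finite. We show, by descending induction on $k=n-1,\dots,0$,
that after removing at most $2^{n-1-k}-1$ further passages, the remaining ones
of index $>k$ last at most $Cm_0(E+1)$ in total. For $k=n-1$ there is nothing
to prove, and $k=0$ gives $(*)$.

Assume the statement for some $k\ge1$. The removed passages cut the string
into at most $2^{n-1-k}$ strings. Consider one of them, and let $[0,S]$ be the
time interval which it occupies. Let $B\subset[0,S]$ be the set of times
outside the passages of index $\le k$. By assumption its measure satisfies
$|B|\le Cm_0(E+1)$. For a passage $\pi=[\sigma,\sigma+|\pi|]$ of index $k$ put
$m:=\lfloor|\pi|/D\rfloor$. We distinguish three kinds.

(i) $m<m_0$. Then $|\pi|<Dm_0$. There are at most $1+E/\ell_0$ passages, so
those of this kind last at most $Cm_0(E+1)$ in total.

(ii) $m_0\le m\le\sigma$. The interval $[\sigma-m,\sigma+|\pi|]\subset[0,S]$ has
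length at most $(2D+1)m$. By Proposition~\ref{P2}(2) it meets $B$ in a set of
measure at least $\eta m$. A finite family of intervals has a subfamily with
the same union which covers no point more than twice. Hence the passages of
this kind last at most $2(2D+1)|B|/\eta$ in total.

(iii) $m\ge m_0$ and $m>\sigma$. Let $\pi$ be the last passage of this kind, if
there is one. If $\sigma\ge m_0$, then Proposition~\ref{P2}(2), applied to the
integer $\lfloor\sigma\rfloor$, gives $\eta\lfloor\sigma\rfloor\le|B|$. So in
any case $\sigma\le m_0+|B|/\eta$. Remove $\pi$. All other passages of this kind
lie in $[0,\sigma]$.

We have removed at most one passage from each of the $2^{n-1-k}$ strings. The
remaining passages of index $k$ last at most $Cm_0(E+1)$ in total. This
completes the induction.

\subsection{The general case}
For $E>0$ let $f(E)$ be the supremum of $\min\{|\pi_0|,|\pi_N|\}$ over the
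strings with $N\ge1$, with $\ind(\pi_0)\le\ind(\pi_N)$, and with transit time at
most $E$. If there is no such string put $f(E):=0$. This is the case for
$E<\ell_0$.

Take a string with transit time at most $E$, and consider its $j+1$ longest
passages of a given index. Two of them are separated by transit time at most
$E/j$. So the shortest of the $j+1$ lasts at most $f(E/j)$. Hence, after
removing the two longest passages of each index, the total duration of the
others is at most
\[
R(E):=n\sum_{j\ge2}f(E/j).
\]
Lemma~\ref{Lthr} with $p=2n$ now gives
\begin{equation}\label{rec}
f(E)\le D_1\bigl(R(E)+E/\eta+m_0\bigr),\qquad D_1:=\bigl(D(2n+1)\bigr)^{2n+1}.
\end{equation}
Choose $\alpha>1$ with $nD_1\sum_{j\ge2}j^{-\alpha}\le\frac12$. It depends only
on $n$ and $D$. Choose $C'$ such that $D_1(E/\eta+1)\le\frac12C'E^\alpha$ for
$E\ge\ell_0$. The inequality $f(E)\le C'm_0E^\alpha$ holds for $E<\ell_0$. If it
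holds for $E<E_1$, then by \eqref{rec} it holds for $E<2E_1$. So it holds for
all $E$. Thus $R(E)\le Cm_0E^\alpha$, which proves $(*)$ and
Theorem~\ref{T3}. \qed

\section{The proof of Theorems~\ref{T1} and~\ref{T2}}

If $x$ is a sink or a source, then $V_x$ is bounded. If $x$ is a source or $y$
is a sink, then $N_{x,y}\le2$. So we fix a saddle $x$, of index $q$, and count
only the instantons which end at a saddle.

\subsection{Free steps}
For $\theta\in S^-_x$ and any $\xi$, in $\Omega$ or not, we define a sequence of
\emph{steps}, starting from $w_0:=\theta$. Let $(u_i,v_i)$ be the first point
at which the forward $X$-orbit of $w_{i-1}$ meets one of the sets
$\Sigma^+_y\cap\{|u|<\frac12\}$, and let $y_i$ be this saddle. Put
$u'_i:=\kappa_{y_i}(u_i)$. If $|u'_i|<\frac12$, put $\tau_i:=\tau(u'_i,v_i)$.
If moreover $\tau_i<\infty$, let $w_i$ be the exit point of $(u'_i,v_i)$. The
sequence stops as soon as one of these objects is undefined.

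For $\xi\in\Omega$ the steps describe the passages of the trajectory of
$\theta$, by Observation~\ref{O4}. For fixed $\theta$ the triple $(y_i,u_i,v_i)$
is $\mathcal A_{i-1}$-measurable. Call step $i$ \emph{$S$-free} if
$|u_i|\le\frac18$ and $\Pi_i\ge e^{-S}$. This is an event in
$\mathcal A_{i-1}$. By Lemma~\ref{Lgauss}, on this event
\begin{equation}\label{dens}
\text{the law of $u'_i$, conditioned on $\mathcal A_{i-1}$, has density at most $e^{nS}$.}
\end{equation}

\begin{lemma}\label{Lfree}
There is $C_1\ge1$ with the following property. Let $\xi\in\Omega$ and $T\ge1$.
If $\sum_{j<i,\,y_j=y_i}\tau_j\le T$ and $\tau_i\ge C_1T$, then step $i$ is
$C_1T$-free.
\end{lemma}

\begin{proof}
For large $C_1$, \eqref{depth} gives $|u'_i|\le e^{-aT}/100$, so
$|u_i|\le\frac18$. For the $j$ in the sum it gives $|u'_j|\ge e^{-a\tau_j}$, so
$|u_i-u_j|\ge\frac14e^{-a\tau_j}$. It also gives $\tau_j\ge(\log2)/a$, so there
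are at most $CT$ such $j$. Hence $\Pi_i\ge e^{-CT}$, with $C$ independent
of $C_1$.
\end{proof}

Let $\xi\in\Omega$ have $m_0<\infty$, and let $L\ge1$. Consider a piece of
trajectory of action at most $L$ which starts on $S^-_x$. The infinite passage
through $x$ which precedes it, together with the passages which begin on it,
forms a string. Mark this string as in Theorem~\ref{T3}. By
Observation~\ref{O3} there is an integer
\begin{equation}\label{TL}
T=T(\xi,L),\qquad L\le T\le Cm_0L^\alpha,
\end{equation}
with the following property for all such pieces: the duration of the unmarked
passages and the time spent outside passages and balls add up to less than
$T$. In particular at most $T/\ell_0$ passages begin on the piece.

\subsection{The volume}
For an integer $T\ge1$ put $Y_i:=e^{\gamma_{y_i}\tau_i}$ if step $i$ is
$C_1T$-free and $\tau_i$ is defined, and $Y_i:=0$ otherwise. Then $Y_i$ is
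$\mathcal A_i$-measurable. By \eqref{dens} and Lemma~\ref{Lvol}(2),
\[
\EE(Y_i\mid\mathcal A_{i-1})\le e^{CT},
\]
where $\EE$ refers to $\PP$. Define
\[
\mathcal V_T(\xi):=\int_{S^-_x}\sum_I\prod_{i\in I}Y_i\,d\theta.
\]
Here $I$ runs through the subsets of $\{1,\dots,\lfloor T/\ell_0\rfloor\}$ with
fewer than $n$ elements, including the empty set. Conditioning successively,
we get $\EE\mathcal V_T\le e^{CT}$.

We claim that, for $T$ as in \eqref{TL},
\begin{equation}\label{V}
V_x(L)\le C+e^{CT}\mathcal V_T.
\end{equation}
Apart from a fixed disc, $W^-_x$ is parameterized by
$(\theta,t)\mapsto\Phi^\xi_t(\theta)$ with $t\ge0$. Its tangent spaces contain
$X_\xi$. Let $J(\theta,t)$ be the Jacobian of this parameterization. During a
passage its growth is bounded by Lemma~\ref{Lvol}(1). In the ball around a
sink it decays exponentially. Elsewhere it grows at a bounded exponential
rate. Let $1,\dots,N$ be the steps whose passages begin on the part of the
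trajectory of $\theta$ where $h^x\ge-L$. Integrating over this part gives
\[
\int J(\theta,t)\,dt\le e^{CT}\prod_{i=1}^Ne^{\gamma_{y_i}\tau_i}.
\]
Let $I$ be the set of $i\le N$ with $\tau_i\ge C_1T$. These passages are marked,
so $|I|<n$. The other $\tau_i$ add up to at most $T+nC_1T$. Marked passages
have distinct indices, so for $i\in I$ the earlier passages through $y_i$ are
unmarked. By Lemma~\ref{Lfree}, step $i$ is then $C_1T$-free. So the right side
is at most $e^{CT}\prod_{i\in I}Y_i$, and \eqref{V} follows.

\subsection{The instantons}
Let $y$ be a saddle of index $q-1$. For integers $T,j\ge1$ let $U_{T,j}(\xi)$
be the set of $\theta\in S^-_x$ for which some step $i\le T/\ell_0$ is
$C_1T$-free and has $y_i=y$ and $|u'_i|<1/j$. Define
\[
\mathcal N_T(\xi):=\liminf_{j\to\infty}\,j^{q-1}\vol U_{T,j}(\xi).
\]
By \eqref{dens}, each $\theta$ lies in $U_{T,j}$ with probability at most
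$e^{CT}j^{1-q}$. Fatou's lemma gives $\EE\mathcal N_T\le e^{CT}$.

We claim that, for $T$ as in \eqref{TL},
\begin{equation}\label{N}
N_{x,y}(L)\le e^{CT}\mathcal N_T.
\end{equation}
Take an instanton from $x$ to $y$ of action at most $L$, and let $\theta_0$ be
its point on $S^-_x$. Its first and last passages are infinite, hence marked.
Their indices are $q$ and $q-1$, so no other passage is marked. Thus the
trajectory of $\theta_0$ reaches $S^+_y$ in time less than $T$.

The fields $X_\xi$ are uniformly bounded in $C^1$ and uniformly transversal to
$\Sigma^+_y$. So for $\theta$ close enough to $\theta_0$, the trajectory of
$\theta$ crosses $\Sigma^+_y$ before time $T$ at a point with
$|u|\le e^{CT}|\theta-\theta_0|$. The passage which begins there becomes
arbitrarily long as $\theta\to\theta_0$. By Lemma~\ref{Lfree} its step is then
$C_1T$-free. Hence for large $j$ the set $U_{T,j}$ contains the ball of radius
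$e^{-CT}/j$ around $\theta_0$ in the $(q-1)$-sphere $S^-_x$. For any finite set
of instantons these balls are disjoint when $j$ is large. This proves
\eqref{N}.

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
By Markov's inequality and the Borel--Cantelli lemma there is a constant $C$
such that, for almost every $\xi$, one has $\mathcal V_T\le e^{CT}$ and
$\mathcal N_T\le e^{CT}$ for all large $T$ and all $x,y$. Now \eqref{TL},
\eqref{V} and \eqref{N} give
\[
\limsup_{L\to\infty}L^{-\alpha}\log G_{g_\xi}(L)\le Cm_0(\xi)
\]
for almost every $\xi$. The numbers $a,b,c$ depend only on $n$ and on the
ratios of the eigenvalues at each saddle, so this is Theorem~\ref{T2}. If
$(\omega,g)$ is dissipative, then $\alpha=1$. With $K:=Cm_0$, Theorem~\ref{T1}
follows from Propositions~\ref{P1} and~\ref{P2} and Observation~\ref{O1}.
\end{proof}

\end{document}
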